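\documentclass[a4paper]{llncs}
\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\ert}[2]{\mathsf{ert}[#1](#2)}
\newcommand{\sem}[1]{\llbracket #1 \rrbracket}
\newcommand{\lfp}{\operatorname{\mathsf{lfp}}}
\newcommand{\ExpRew}{\mathsf{ExpRew}}
\newcommand{\rew}{\mathit{rew}}
\newcommand{\sink}{\mathit{sink}}
\newcommand{\done}{{\downarrow}}
\newcommand{\st}[2]{\langle #1,\, #2 \rangle}
\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\EMPTY}{\mathtt{empty}}
\newcommand{\SKIP}{\mathtt{skip}}
\newcommand{\HALT}{\mathtt{halt}}
\newcommand{\ASSIGN}{x \mathrel{{:}{\approx}} \mu}
\newcommand{\CHOICE}[2]{\{#1\} \mathbin{\Box} \{#2\}}
\newcommand{\ITE}[2]{\mathtt{if}\,(\xi)\,\{#1\}\,\mathtt{else}\,\{#2\}}
\newcommand{\WHILE}[1]{\mathtt{while}\,(\xi)\,\{#1\}}

\begin{document}

\title{A Short Soundness Proof for the Calculus of Expected Run--Times}
\author{Claude}
\date{Autonomous unpublished manuscript}
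\institute{}
\maketitle

\begin{abstract}
Kaminski, Katoen, Matheja and Olmedo showed that their transformer
$\mathsf{ert}$ yields exactly the expected run--time of a probabilistic program
in an operational model. We give a short proof of this theorem. It rests on one
observation: the solutions of the model's one--step inequalities are closed
under appending a program. An induction over all solutions at once then handles
sequential composition and loops in a few lines each. The proof needs no
continuity of the transformer, no bounded unrollings of loops, and no
composition lemma for expected rewards. It covers non--determinism,
distributions with infinite support, and infinite run--times.
\end{abstract}

\section{Introduction}

The run--time of a program that flips coins is a random variable, and its mean
is the usual measure of the program's efficiency. Kaminski, Katoen, Matheja and
Olmedo~\cite{KKMO} compute this mean from the program text with a transformer
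$\mathsf{ert}$. Their soundness theorem~\cite[Theorem~2]{KKMO} identifies the
result with an expected reward in a Markov decision process (MDP) that executes
the program step by step. Every bound derived in their calculus gets its
operational meaning from this theorem.

To prove the theorem it is not enough to check that both sides satisfy the same
equations. Take the loop
\[
C_{\mathit{inc}}\colon\quad \WHILE{x := x+1}~,
\]
where $\xi$ is a fair coin. If guards and assignments cost one unit each, its
expected run--time satisfies $X(x) = 1 + \frac12\,(1 + X(x+1))$. The true value
is $3$, but $3 + c \cdot 2^x$ is a solution for every $c \geq 0$. The
transformer selects a least solution for one loop at a time, whereas the MDP
selects a least solution for all its states together. The task is to show that
these selections agree.

We do so by comparing both sides with \emph{budgets}. A budget assigns to each
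state enough time to pay for the next step and for the expected budget after
that step. If $U$ is a budget and $C$ is a program, then $D \mapsto U(D;C)$ is
again a budget. This fact can be read off the rule for sequential composition,
and it is all that a structural induction needs to place $\mathsf{ert}$ below
every budget. Standard arguments then show that $\mathsf{ert}$ and the expected
reward are both the least budget.

\paragraph{Related work.}
The original proof~\cite[Appendices A.6 and A.7]{KKMO} shows that
$\mathsf{ert}$ is continuous, decomposes the MDP of $C_1;C_2$, approximates
loops by bounded loops, and matches the paths of a loop with those of its
approximations. H\"olzl~\cite{Hoelzl} gave a proof by fixed point reasoning in
Isabelle/HOL. Batz \emph{et al.}~\cite{BKKMV} treat pointer programs using the
Bellman equations and a theorem of Blackwell~\cite{Blackwell}. Batz, Kaminski,
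Matheja and Winkler~\cite{BKMW} derive soundness from a least fixed point
characterization of total rewards in finitely branching MDPs. B{\o}ving and
Matheja~\cite{BM} mechanize such characterizations, and K\"orner, B{\o}ving and
Matheja~\cite{KBM} study weighted programs with countable non--determinism.

The fixed point proofs~\cite{Hoelzl,BKKMV,BKMW} are the closest to ours, and we
keep their plan of proving two inequalities through the Bellman operator. In
the versions of that plan known to us, the structural induction is about the
operational value $\mathsf{op}[C](f)$ itself. Its hypothesis then concerns an
MDP with different rewards, and it is made usable by a separately proved
composition lemma,
\[
\mathsf{op}[C_1]\bigl(\mathsf{op}[C_2](f)\bigr) ~\preceq~ \mathsf{op}[C_1;C_2](f)~.
\]
Our contribution is to run the induction over all budgets instead
(Lemmas~\ref{lem:shift} and~\ref{lem:below}). This removes the composition
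lemma, and the induction involves no schedulers, paths or limits.

The other ingredients are not new. Budgets are the excessive functions of
positive dynamic programming with the boundary condition left out, and
Lemma~\ref{lem:mdp} is essentially Blackwell's theorem~\cite{Blackwell}, which
we reprove. Lemma~\ref{lem:ert} is the usual one--step check. The identity used
in its last case appears in the work of Avanzini, Schaper and Moser~\cite{ASM}.
Generalizing an induction over continuations is a familiar device in semantics,
and the agreement of nested and simultaneous fixed points goes back to
Beki\'c~\cite{Bekic}. We use only three results without proof: the
Knaster--Tarski theorem, monotone convergence, and the existence of the path
measure of a countable Markov chain.

\paragraph{Organization of the paper.}
Sections~\ref{sec:language} and~\ref{sec:ert} recall the language and the
transformer of~\cite{KKMO}. Section~\ref{sec:mdp} recalls the operational model
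and states the theorem. Section~\ref{sec:proof} contains the whole proof, and
Section~\ref{sec:conclusion} closes with two remarks.

\section{The Programming Language}
\label{sec:language}

\emph{Programs} are the syntax trees generated by
\begin{align*}
C ~::=~ & \EMPTY ~\mid~ \SKIP ~\mid~ \HALT ~\mid~ \ASSIGN ~\mid~ C;C
          ~\mid~ \CHOICE{C}{C} \\
        & \mid~ \ITE{C}{C} ~\mid~ \WHILE{C}~.
\end{align*}
We call a program \emph{simple} if its outermost construct is neither a
sequential composition nor a loop. Its subprograms may be arbitrary.

A \emph{program state} $\sigma \in \Sigma$ maps variables to values, and
$\sigma[x/v]$ is $\sigma$ with $x$ set to $v$. In state $\sigma$, the expression
$\mu$ takes value $v$ with probability $\sem{\mu : v}(\sigma)$. These
probabilities form a discrete distribution of mass one, whose support may be
infinite. A guard $\xi$ is true with probability $\sem{\xi}(\sigma)$ and false
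with probability $\sem{\neg\xi}(\sigma) = 1 - \sem{\xi}(\sigma)$.

One unit of time is charged for each $\SKIP$, assignment and guard evaluation,
and nothing else is charged. The command $\HALT$ stops the entire execution. The
choice $\Box$ is resolved by an adversary who maximizes the expected run--time.

\section{The Expected Run--Time Transformer}
\label{sec:ert}

A \emph{run--time} is a function $f\colon \Sigma \to [0,\infty]$. Run--times
form a complete lattice $\mathbb{T}$ under the pointwise order $\preceq$.
Arithmetic is pointwise as well, with $0 \cdot \infty = 0$.
Table~\ref{tab:ert} defines $\ert{C}{f}$, the expected time of $C$ followed by a
computation that takes time $f$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l@{\qquad}l}
\hline
$C$ & $\ert{C}{f}$ \\
\hline
$\EMPTY$ & $f$ \\
$\SKIP$ & $1 + f$ \\
$\HALT$ & $0$ \\
$\ASSIGN$ & $1 + \sum_v \sem{\mu : v} \cdot f[x/v]$ \\
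$\CHOICE{C_1}{C_2}$ & $\max\{\ert{C_1}{f},\, \ert{C_2}{f}\}$ \\
$\ITE{C_1}{C_2}$ &
  $1 + \sem{\xi} \cdot \ert{C_1}{f} + \sem{\neg\xi} \cdot \ert{C_2}{f}$ \\
$C_1;C_2$ & $\ert{C_1}{\ert{C_2}{f}}$ \\
$\WHILE{C'}$ &
  $\lfp F_f$, where
  $F_f(X) = 1 + \sem{\xi} \cdot \ert{C'}{X} + \sem{\neg\xi} \cdot f$ \\
\hline
\end{tabular}
\medskip
\caption{The transformer $\mathsf{ert}$. Here $f[x/v](\sigma) = f(\sigma[x/v])$.}
\label{tab:ert}
\end{table}

The Knaster--Tarski theorem~\cite{Tarski} says that a monotone map $F$ on a
complete lattice has a least fixed point $\lfp F$, and that
\begin{equation}
F(X) \preceq X \quad\text{implies}\quad \lfp F \preceq X~. \label{eq:park}
\end{equation}
By induction on $C$, the map $\mathsf{ert}[C]$ is therefore well defined and
monotone. Only loops need an argument. There $F_f$ is monotone because
$\mathsf{ert}[C']$ is. Moreover, $f \preceq g$ gives
$F_f(\lfp F_g) \preceq F_g(\lfp F_g) = \lfp F_g$, and so
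$\lfp F_f \preceq \lfp F_g$ by~\eqref{eq:park}.

\section{The Operational Model}
\label{sec:mdp}

What remains to be executed during a run is a \emph{residual program}
\[
D ~::=~ \done ~\mid~ C ~\mid~ D;C~,
\]
where $\done$ marks successful termination.

\begin{definition}[Operational MDP]
The MDP for $f \in \mathbb{T}$ has as states the pairs $\st{D}{\sigma}$ and a
state $\sink$. Its rewards $\rew(s)$ and transition probabilities
$\mathbf{P}(s,\alpha,t)$ are given in Table~\ref{tab:mdp}. A choice enables the
two actions $L$ and $R$, the last row inherits the actions of $\st{D}{\sigma}$,
and every other row enables a single action.
\end{definition}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l@{\quad}l@{\quad}l}
\hline
$s$ & $\rew(s)$ & successors of $s$ \\
\hline
$\sink$ & $0$ & $\sink$ \\
$\st{\done}{\sigma}$ & $f(\sigma)$ & $\sink$ \\
$\st{\EMPTY}{\sigma}$ & $0$ & $\st{\done}{\sigma}$ \\
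$\st{\SKIP}{\sigma}$ & $1$ & $\st{\done}{\sigma}$ \\
$\st{\HALT}{\sigma}$ & $0$ & $\sink$ \\
$\st{\ASSIGN}{\sigma}$ & $1$ &
  $\st{\done}{\sigma[x/v]}$ with probability $\sem{\mu : v}(\sigma)$ \\
$\st{\CHOICE{C_1}{C_2}}{\sigma}$ & $0$ &
  $\st{C_1}{\sigma}$ under $L$, \ $\st{C_2}{\sigma}$ under $R$ \\
$\st{\ITE{C_1}{C_2}}{\sigma}$ & $1$ &
  $\st{C_1}{\sigma}$ with probability $\sem{\xi}(\sigma)$, \\[-0.7ex]
 & & $\st{C_2}{\sigma}$ with probability $\sem{\neg\xi}(\sigma)$ \\
$\st{W}{\sigma}$, \ $W = \WHILE{C'}$ & $0$ &
  $\st{\ITE{C';W}{\EMPTY}}{\sigma}$ \\
$\st{\done;C}{\sigma}$ & $0$ & $\st{C}{\sigma}$ \\
$\st{D;C}{\sigma}$, \ $D \neq \done$ & $\rew(\st{D}{\sigma})$ &
  as for $\st{D}{\sigma}$, with each $\st{D'}{\sigma'}$ \\[-0.7ex]
 & & replaced by $\st{D';C}{\sigma'}$ and $\sink$ kept \\
\hline
\end{tabular}
\medskip
\caption{The operational MDP. Unstated probabilities are $1$, and the
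probabilities of coinciding successors are added.}
\label{tab:mdp}
\end{table}

\paragraph{Remark.}
This is the model of~\cite[Section~4]{KKMO}, with two omissions in its printed
rules filled in. Nested terms such as $(\done;C_1);C_2$, which those rules
generate, count as residual programs. Also, $\HALT;C$ moves to $\sink$, as the
description of $\HALT$ in~\cite{KKMO} requires. Without this move the program
$\HALT;\SKIP$ would be stuck and the theorem would fail for it.

\medskip
A \emph{path} is a sequence of states in which each step has positive
probability under some action. A \emph{scheduler} $\Sch$ maps each non--empty
finite sequence of states to an action enabled in its last state. For a finite
path $\pi = s_0 \ldots s_n$ put
\[
\Pr\nolimits^{\Sch}(\pi) = \prod_{k<n}
   \mathbf{P}\bigl(s_k, \Sch(s_0 \ldots s_k), s_{k+1}\bigr)
\qquad\text{and}\qquad
\rew(\pi) = \sum_{k<n} \rew(s_k)~.
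\]
Let $\Pi(s)$ be the set of finite paths from $s$ that end with their first visit
to $\sink$. This set is countable, as only countably many states are reachable
from $s$.

\begin{definition}[Expected reward]
\label{def:exprew}
If $\sum_{\pi \in \Pi(s)} \Pr^{\Sch}(\pi) < 1$ for some scheduler $\Sch$, then
$\ExpRew_f(s) = \infty$. Otherwise
\[
\ExpRew_f(s) ~=~ \sup_{\Sch} \sum_{\pi \in \Pi(s)}
   \Pr\nolimits^{\Sch}(\pi) \cdot \rew(\pi)~.
\]
\end{definition}

\begin{theorem}[Soundness, Kaminski et al.~\cite{KKMO}]
\label{thm:main}
For every program $C$, run--time $f \in \mathbb{T}$ and program state $\sigma$,
\[
\ExpRew_f(\st{C}{\sigma}) ~=~ \ert{C}{f}(\sigma)~.
\]
\end{theorem}

\section{Soundness via Budgets}
\label{sec:proof}

We define budgets and then show that each side of Theorem~\ref{thm:main} is the
least budget for $f$.

\subsection{Budgets and Their Shifts}

Let $U$ map residual programs to run--times. We also read $U$ as a function on
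states, with $U(\st{D}{\sigma}) = U(D)(\sigma)$ and $U(\sink) = 0$. For
$D \neq \done$ and $s = \st{D}{\sigma}$, the Bellman operator is
\[
\Phi U(D)(\sigma) ~=~ \rew(s) + \max_{\alpha \text{ enabled in } s}\;
   \sum_t \mathbf{P}(s,\alpha,t) \cdot U(t)~.
\]
It does not depend on $f$, which is collected only in the states
$\st{\done}{\sigma}$.

\begin{definition}[Budgets]
$U$ is a \emph{budget} if $\Phi U(D) \preceq U(D)$ for all $D \neq \done$. It is
a \emph{budget for $f$} if in addition $f \preceq U(\done)$.
\end{definition}

The \emph{shift} of $U$ by a program $C$ is the map $U^C(D) = U(D;C)$. Four
facts about $\Phi$ can be read off Table~\ref{tab:mdp}.
\begin{itemize}
\item[(a)] For a simple program $C$, the run--time $\Phi U(C)$ is the entry for
  $C$ in Table~\ref{tab:ert}, with $U(C_i)$ in place of $\ert{C_i}{f}$ and
  $U(\done)$ in place of any remaining $f$.
\item[(b)] For $W = \WHILE{C'}$ we have $\Phi U(W) = U(\ITE{C';W}{\EMPTY})$.
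\item[(c)] $\Phi U(\done;C) = U(C)$.
\item[(d)] $\Phi U(D;C) = \Phi(U^C)(D)$ for $D \neq \done$.
\end{itemize}

\begin{lemma}[Shifting]
\label{lem:shift}
If $U$ is a budget and $C$ is a program, then $U^C$ is a budget for $U(C)$.
\end{lemma}

\begin{proof}
For $D \neq \done$, (d) gives
$\Phi(U^C)(D) = \Phi U(D;C) \preceq U(D;C) = U^C(D)$. Likewise, (c) gives
$U(C) = \Phi U(\done;C) \preceq U(\done;C) = U^C(\done)$. \qed
\end{proof}

\subsection{The Transformer as Least Budget}

\begin{lemma}[Budgets bound the transformer]
\label{lem:below}
If $U$ is a budget for $f$, then $\ert{C}{f} \preceq U(C)$ for every
program $C$.
\end{lemma}

\begin{proof}
We use induction on $C$, for all $U$ and $f$ at once.

Let $C$ be simple. We have $f \preceq U(\done)$, and
$\ert{C_i}{f} \preceq U(C_i)$ for its branches, if any, by the induction
hypothesis. So (a) gives $\ert{C}{f} \preceq \Phi U(C) \preceq U(C)$.

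Let $C = C_1;C_2$. Then
\[
\ert{C_1}{\ert{C_2}{f}} ~\preceq~ \ert{C_1}{U(C_2)} ~\preceq~ U^{C_2}(C_1)
   ~=~ U(C_1;C_2)~.
\]
The first step uses the hypothesis for $C_2$ and monotonicity. The second is the
hypothesis for $C_1$ applied to $U^{C_2}$, which is a budget for $U(C_2)$ by
Lemma~\ref{lem:shift}.

Let $C = W = \WHILE{C'}$. By Lemma~\ref{lem:shift}, $U^W$ is a budget for
$U(W)$, so the hypothesis for $C'$ gives $\ert{C'}{U(W)} \preceq U(C';W)$. Also
$f \preceq U(\done) \preceq U(\EMPTY)$ by~(a). Since $U$ is a budget,
\begin{align*}
F_f(U(W))
 &~\preceq~ 1 + \sem{\xi} \cdot U(C';W) + \sem{\neg\xi} \cdot U(\EMPTY) \\
 &~\preceq~ U(\ITE{C';W}{\EMPTY}) && \text{by (a)} \\
 &~\preceq~ U(W) && \text{by (b).}
\end{align*}
Hence $\ert{W}{f} = \lfp F_f \preceq U(W)$ by~\eqref{eq:park}. \qed
\end{proof}

To see that this bound is attained, extend $\mathsf{ert}$ to residual programs
by $\ert{\done}{f} = f$ and $\ert{D;C}{f} = \ert{D}{\ert{C}{f}}$. The second
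clause agrees with Table~\ref{tab:ert} when $D$ is a program. Write
$E_f(D) = \ert{D}{f}$.

\begin{lemma}[The transformer is a budget]
\label{lem:ert}
$E_f$ is a budget for $f$.
\end{lemma}

\begin{proof}
We have $E_f(\done) = f$. We show $\Phi E_f(D) = E_f(D)$ for $D \neq \done$ by
induction on $D$, for all $f$ at once. For simple programs this is~(a). For a
loop $W$, (b) and Table~\ref{tab:ert} give
$\Phi E_f(W) = F_f(\lfp F_f) = E_f(W)$. For $\done;C$ both sides equal
$\ert{C}{f}$ by~(c). For $D';C$ with $D' \neq \done$, put $g = \ert{C}{f}$. Then
$(E_f)^C = E_g$ by definition, so (d) and the induction hypothesis give
$\Phi E_f(D';C) = \Phi E_g(D') = E_g(D') = E_f(D';C)$. \qed
\end{proof}

\subsection{The Expected Reward as Least Budget}

Fix $f$. A scheduler $\Sch$ and a state $s$ determine a probability measure on
the infinite paths $s_0 s_1 \ldots$ from $s$, under which the extensions of a
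finite path $\pi$ have probability $\Pr^{\Sch}(\pi)$~\cite[Ch.~10]{BK}. Let
$R^{\Sch}(s)$ be the expectation of the \emph{total reward}
$\sum_{k \geq 0} \rew(s_k)$. We first remove the case distinction from
Definition~\ref{def:exprew}.

\begin{lemma}[Reduction to total rewards]
\label{lem:total}
$\ExpRew_f(s) = \sup_{\Sch} R^{\Sch}(s)$ for every state $s$.
\end{lemma}

\begin{proof}
Let the size of a residual program be the number of nodes other than $\done$ in
its syntax tree. By Table~\ref{tab:mdp}, a step that does not lead to $\sink$
either decreases the size or unfolds a loop, possibly to the left of some
semicolons. An infinite path that avoids $\sink$ therefore contains infinitely
many unfoldings. Each of them leads to a state whose next command is a
conditional, and such a state has reward $1$. So the path has total reward
$\infty$.

Consequently, if some scheduler misses $\sink$ with positive probability, both
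sides are $\infty$. Otherwise, under every $\Sch$, almost every path has a
unique prefix in $\Pi(s)$ and earns nothing afterwards. Then
$R^{\Sch}(s) = \sum_{\pi \in \Pi(s)} \Pr^{\Sch}(\pi) \cdot \rew(\pi)$. \qed
\end{proof}

Write $V_f(D)(\sigma) = \ExpRew_f(\st{D}{\sigma})$. Since
$\ExpRew_f(\sink) = 0$, we have $V_f(s) = \sup_{\Sch} R^{\Sch}(s)$ for all
states $s$.

\begin{lemma}[The expected reward is the least budget]
\label{lem:mdp}
$V_f$ is a budget for $f$, and $V_f(s) \leq U(s)$ for every budget $U$ for $f$
and every state $s$.
\end{lemma}

\begin{proof}
Let $R^{\Sch}_n(s)$ be the expectation of $\sum_{k<n} \rew(s_k)$. Then
$R^{\Sch}_0 = 0$, and splitting off the first step of a path gives
\begin{equation}
R^{\Sch}_{n+1}(s) ~=~ \rew(s) + \sum_t \mathbf{P}(s,\Sch(s),t) \cdot
   R^{\Sch'}_n(t)~, \quad\text{where } \Sch'(w) = \Sch(sw)~.
\label{eq:step}
\end{equation}
By monotone convergence $R^{\Sch} = \sup_n R^{\Sch}_n$, and \eqref{eq:step} also
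holds with the subscripts removed.

Let $U$ be a budget for $f$. Then
$\rew(s) + \sum_t \mathbf{P}(s,\alpha,t) \cdot U(t) \leq U(s)$ for every state
$s$ and enabled action $\alpha$. At $\st{\done}{\sigma}$ this says
$f(\sigma) \leq U(\done)(\sigma)$, and at $\sink$ it says $0 \leq 0$. Induction
on $n$ with~\eqref{eq:step} now gives $R^{\Sch}_n(s) \leq U(s)$ for all $\Sch$
and $s$. Hence $V_f(s) \leq U(s)$.

It remains to show that $V_f$ is a budget for $f$. Clearly $V_f(\done) = f$. Fix
a state $s$ and an enabled action $\alpha$. For each $\alpha$--successor $t$
choose schedulers $\Sch_{t,1}, \Sch_{t,2}, \ldots$ such that $R^{\Sch_{t,j}}(t)$
is non--decreasing in $j$ and tends to $V_f(t)$. Consider a scheduler that picks
$\alpha$ on the history $s$ and picks $\Sch_{t,j}(tw)$ on each history $stw$.
Applying \eqref{eq:step} without subscripts to it yields
\[
V_f(s) ~\geq~ \rew(s) + \sum_t \mathbf{P}(s,\alpha,t) \cdot R^{\Sch_{t,j}}(t)~.
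\]
As $j \to \infty$, the right--hand side tends to
$\rew(s) + \sum_t \mathbf{P}(s,\alpha,t) \cdot V_f(t)$ by monotone convergence.
Maximizing over $\alpha$ gives the budget inequality. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:mdp}, $V_f$ is a budget for $f$, so Lemma~\ref{lem:below}
gives $\ert{C}{f} \preceq V_f(C)$. By Lemma~\ref{lem:ert}, $E_f$ is a budget for
$f$, so Lemma~\ref{lem:mdp} gives $V_f(C) \preceq E_f(C) = \ert{C}{f}$. \qed
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

The transformer and the expected reward agree because each is the least budget.
The argument is short because the shift of a budget is visibly a budget, while
it takes work to show that the shift of an expected reward is an expected
reward. The latter statement is the composition lemma of the earlier proofs. For
programs it now follows, with equality, from Theorem~\ref{thm:main} and the rule
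for $C_1;C_2$ in Table~\ref{tab:ert}.

The positive cost of guards was used only in Lemma~\ref{lem:total}. For any
other non--negative costs of $\SKIP$, assignments and guards, the remaining
lemmas still identify the corresponding transformer with the supremum of the
expected total rewards.

\end{document}
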